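\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\E}{\varepsilon}
\newcommand{\at}{\mathord{@}}
\newcommand{\Ed}[1]{\mathfrak{E}(#1)}
\newcommand{\ClEd}[1]{\overline{\mathfrak{E}(#1)}}
\newcommand{\Ax}[1]{\mathrm{ax}^{*}(#1)}
\newcommand{\AxEq}{\simeq_{\mathrm{ax}}}
\newcommand{\FinEq}{\simeq_{\mathrm{fin}}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Interaction Combinators: a Short Proof of Full Abstraction]
{A Short Proof of Full Abstraction for the Symmetric Interaction Combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

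\begin{abstract}
Mazza proved that two nets of symmetric interaction combinators are
finitarily axiom-equivalent exactly when they have the same edifice, and
axiom-equivalent exactly when their edifices have the same closure in the
Cantor topology. We give a short, self-contained proof of both theorems. An
edifice is the input-output relation of a two-stack machine, and its closure
carries the same information as its restriction to generic stacks. One
compositionality argument and one family of tests then serve for both
equivalences. The proof needs no $\eta$-equivalence, no $\E$-reduction, no
theory of traces and no internal separation theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Two full abstraction theorems}
The symmetric interaction combinators \cite{Lafont97} are a universal system of
interaction nets \cite{Lafont90} with three symbols. Mazza \cite{Mazza09}
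compares nets by looking at their \emph{observable axioms}, the wires that can
be reached from the interface through trees of cells. Two nets are
\emph{axiom-equivalent}, $\mu\AxEq\nu$, if the same contexts make them produce an
observable axiom. They are \emph{finitarily axiom-equivalent}, $\mu\FinEq\nu$, if
the same contexts make them produce a finite, non-zero number of observable
axioms. He gathers the observable axioms of all reducts of $\mu$ into a subset
$\Ed\mu$ of a Cantor space, the \emph{edifice} of $\mu$, and proves that
\[
  \mu\FinEq\nu\iff\Ed\mu=\Ed\nu,
  \qquad\qquad
  \mu\AxEq\nu\iff\ClEd\mu=\ClEd\nu.
\]
We prove these two statements, for arbitrary nets and contexts, as
Theorems~\ref{th:Fin} and~\ref{th:Ax}. Apart from elementary topology, we rely
only on the confluence of reduction and on the Baire category theorem.

\subsection*{Closures and generic stacks}
Following Lafont \cite{Lafont97}, we view a net as a machine that moves a token
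carrying two stacks. The edifice is the input-output relation of this machine,
so equality of edifices is preserved by contexts. Equality of closures is more
delicate, because the closure contains limit points which correspond to no
computation.

Our main observation is that these points can be avoided altogether. An edifice
is the graph of a continuous function on an open set, so taking its closure adds
points only above the boundary of that set, which is nowhere dense. After
discarding a meagre set of stacks, we are left with \emph{generic} stacks, from
which the token never reaches such a boundary. Two edifices have the same closure
iff they agree on generic stacks, and this property is preserved by contexts for
the same reason as plain equality.

\subsection*{Tests as windows}
For the implications from left to right, we use tests that restrict an edifice
to a clopen window. We shrink the window to the two ends of a pair in $\Ed\mu$.
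If $\nu$ is equivalent to $\mu$, then each window contains a pair of $\Ed\nu$,
and we pass to the limit. The limit stays in $\Ed\nu$ by compactness in the first
theorem, and by genericity in the second. This replaces the appeal to a
B\"ohm-like separation theorem. Section~\ref{sect:Comparison} compares the two
proofs and says which ingredients come from earlier work.

\section{The Symmetric Interaction Combinators}

\subsection{Nets}
A \emph{cell} has a symbol $\delta$, $\zeta$ or $\E$, and one \emph{principal}
port. Cells of symbol $\delta$ or $\zeta$ are \emph{binary}: they also have a
first and a second \emph{auxiliary} port, which we name $\p$ and $\q$. We let
$\alpha,\beta$ range over $\{\delta,\zeta\}$ and $a,b$ over $\{\p,\q\}$.

\begin{defi}[Net, context, test]
A \emph{net} consists of finitely many cells, of \emph{free ports}
$1,\ldots,n$, of a partition of all the ports into pairs called \emph{wires}, and
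of finitely many closed loops. Nets are taken up to isomorphism.

A \emph{context} for a net $\mu$ with $n$ free ports is a net $C$ with at least
$n$ free ports. The net $C[\mu]$ results from joining, for each $i\leq n$, the
wires ending at the free ports $i$ of $C$ and of $\mu$. Its free ports are the
remaining ones of $C$.

A \emph{tree} is a wire (one end is the root, the other a leaf), an $\E$ cell (no
leaf), or a binary cell with the root of a tree attached to each auxiliary port.
In the last two cases the root is wired to the principal port. A \emph{test} is a
context made of $n$ trees with roots $1,\ldots,n$.
\end{defi}

\subsection{Reduction}
Two cells whose principal ports are wired together form an \emph{active pair}. We
write $\mu\to\mu'$ when $\mu'$ results from rewriting one active pair of $\mu$ by
one of the following rules.
\begin{description}
\item[Annihilation] Two binary cells with the same symbol are removed. For each
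$a$, a wire joins the places of their two auxiliary ports named $a$.
\item[Commutation] Two binary cells with symbols $\alpha\neq\beta$ are replaced
by four cells. The principal port of a $\beta$ cell $B_a$ takes the place of the
auxiliary port $a$ of the $\alpha$ cell. The principal port of an $\alpha$ cell
$A_b$ takes the place of the auxiliary port $b$ of the $\beta$ cell. For all
$a,b$, port $b$ of $B_a$ is wired to port $a$ of $A_b$.
\item[Erasing] A pair containing an $\E$ cell is removed, and an $\E$ cell takes
the place of each of its auxiliary ports, if any.
\end{description}
Distinct active pairs share no cell, and rewriting them in either order gives
the same net. Hence the reflexive-transitive closure $\to^*$ is confluent
\cite{Lafont90}: any two reducts of a net have a common reduct.

\section{Observational Equivalence}

The notions of this section are those of \cite[Sect.~2.1]{Mazza09}. We let $s,t$
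range over pairs of finite words on $\{\p,\q\}$. Pairs are written with
$\otimes$ and concatenated componentwise, and $\Id$ is the empty word. Set
\[
  \delta_a=a\otimes\Id,\qquad\zeta_b=\Id\otimes b,
  \qquad\text{so that}\qquad\delta_a\zeta_b=\zeta_b\delta_a.
\]

\begin{defi}[Forest, observable axiom, address]
The \emph{forest} of a net has certain ports as its \emph{nodes}, each with a
\emph{position}. The roots are the free ports, and the position of $i$ is
$(\Id\otimes\Id)\at i$. If a node of position $s\at i$ is wired to the principal
port of a binary cell of symbol $\alpha$, then its children are the two auxiliary
ports of that cell, and port $a$ has position $s\alpha_a\at i$.

An \emph{observable axiom} is a wire whose two ends are nodes. Its
\emph{address} is the unordered pair $\{s\at i,t\at j\}$ of their positions. We
write $\Ax\mu$ for the set of addresses of the observable axioms of all $\mu'$
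such that $\mu\to^*\mu'$.
\end{defi}
This is indeed a forest, since a free port has no parent and an auxiliary port
has at most one. A principal port is never a node, so both ends of an observable
axiom are leaves of the forest.

\begin{defi}[Observability, observational equivalences]
A net $\mu$ is \emph{observable} if $\Ax\mu$ is non-empty, and \emph{finitarily
observable} if $\Ax\mu$ is non-empty and finite. For nets with the same free
ports, $\mu\AxEq\nu$ means that, for every context $C$, the net $C[\mu]$ is
observable iff $C[\nu]$ is. The relation $\mu\FinEq\nu$ is defined in the same
way with ``finitarily observable''.
\end{defi}

\section{Denotational Semantics}

\subsection{Edifices}
Let $X=\{\p,\q\}^{\mathbb N}\times\{\p,\q\}^{\mathbb N}$, with the product
topology. We think of its elements $u,v,w$ as pairs of infinite stacks. For a
given $\alpha$, every element of $X$ is of the form $\alpha_aw$ for a unique $a$
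and a unique $w$.

The \emph{pillars} $\xi,\upsilon$ of a net with $n$ free ports are the points
$u\at i$ of the compact metrizable space $P=X\times\{1,\ldots,n\}$. The
\emph{cylinder} of a position $s\at i$ is the clopen set
$[s\at i]=\{sw\at i\mid w\in X\}$. It has \emph{depth} $k$ if both words of $s$
have length $k$. A pillar lies in exactly one cylinder of each depth, and these
cylinders form a decreasing basis of its neighborhoods.

\begin{defi}[Vault, edifice \cite{Mazza09}]
The \emph{vault} of an address $\{s\at i,t\at j\}$ is the set of all pairs
$(sw\at i,tw\at j)$ and $(tw\at j,sw\at i)$ with $w\in X$. The \emph{edifice}
$\Ed\mu\subseteq P^2$ is the union of the vaults of the addresses in $\Ax\mu$.
\end{defi}
We use symmetric sets of ordered pairs where \cite{Mazza09} uses sets of
unordered pairs, with the quotient topology. The quotient map is continuous, open
and onto, so taking preimages is injective and commutes with closure. Equality of
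edifices, and equality of their closures, therefore mean the same in both
presentations.

\begin{lem}[Shape of an edifice]\label{lemma:Shape}
Let $\mu$ be a net.
\begin{enumerate}
\item $\Ed\mu$ is the graph of a continuous function $f_\mu\colon D_\mu\to P$
without fixpoints, whose domain $D_\mu\subseteq P$ is open.
\item $\mu$ is observable iff $\Ed\mu$ is non-empty, and finitarily observable
iff $\Ed\mu$ is non-empty and compact.
\end{enumerate}
\end{lem}
\begin{proof}
The cylinders of the two children of a node partition the cylinder of that node,
so distinct leaves of a forest have disjoint cylinders. A cell whose principal
port is wired to a node belongs to no active pair, so reduction preserves
observable axioms and their addresses. By confluence, any two addresses of
$\Ax\mu$ thus occur in a common reduct. It follows that the cylinders of the
addresses of $\Ax\mu$, two for each address, are pairwise disjoint. Let $D_\mu$
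be their union. On each of these cylinders, $\Ed\mu$ is the graph of a continuous
map $sw\at i\mapsto tw\at j$ onto a different one. This proves (1).

Vaults are non-empty and compact. So $\Ed\mu$ is empty iff $\Ax\mu$ is, and it is
compact if $\Ax\mu$ is finite. Conversely, if $\Ed\mu$ is compact, then so is its
projection $D_\mu$, and the above partition of $D_\mu$ into non-empty open sets
must be finite.
\end{proof}

\subsection{Nets as machines}
\begin{defi}[Token, run]
A \emph{token} moves along the wires of a net, carrying a \emph{content} in $X$.
It \emph{enters at} $u\at i$ by leaving the free port $i$ with content $u$. Its
behavior at the far end of a wire is as follows.
\begin{itemize}
\item At the auxiliary port $a$ of an $\alpha$ cell, with content $w$, it
\emph{pushes}: it leaves by the principal port with content $\alpha_aw$.
\item At the principal port of an $\alpha$ cell, with content $\alpha_aw$, it
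\emph{pops}: it leaves by the auxiliary port $a$ with content $w$.
\item At an $\E$ cell, it is lost.
\item At the free port $j$, with content $v$, it \emph{exits at} $v\at j$.
\end{itemize}
A \emph{run} with \emph{ends} $(\xi,\upsilon)$ is the finite journey of a token
that enters at $\xi$ and exits at $\upsilon$.
\end{defi}

Let us cut a run of $C[\mu]$ wherever it passes between $C$ and $\mu$, even if
this happens in the middle of a wire. We obtain a finite alternating sequence of
runs of $C$ and of $\mu$, each entering at the pillar where the previous one
exits. Conversely, such a sequence between free ports of $C[\mu]$ concatenates to
a run of $C[\mu]$. This gives the following principle.
\begin{description}
\item[Replacement] Take a run of $C[\mu]$. If each run of $\mu$ occurring in it
is replaced by a run of $\nu$ with the same ends, the result is a run of $C[\nu]$
with the same ends as the original.
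\end{description}

\begin{prop}[Execution]\label{prop:Exec}
$(\xi,\upsilon)\in\Ed\mu$ iff $\mu$ has a run with ends $(\xi,\upsilon)$.
\end{prop}
\begin{proof}
We first check that the runs of the two sides of each rule have the same ends.
Let a token enter an active pair at the auxiliary port $a$ of an $\alpha$ cell.
In an erasing, it is lost on both sides. In an annihilation, it pushes and pops
the same letter, and leaves by the port $a$ of the other cell with its content
unchanged; the new wire has the same effect. In a commutation with a $\beta$
cell, write the content as $\beta_bw$. It evolves as
\[
  \beta_bw\mapsto\alpha_a\beta_bw=\beta_b\alpha_aw\mapsto\alpha_aw
  \quad\text{before rewriting,}\qquad
  \beta_bw\mapsto w\mapsto\alpha_aw\quad\text{after,}
\]
and both times the token leaves at the place of the port $b$ of the $\beta$ cell.
By replacement, in both directions, the set of ends of the runs of a net is
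invariant under reduction.

Define the \emph{profile} of a run by writing $0$ for each pop and $1$ for each
push, in order. A run of profile $0^k1^l$ climbs the forest from a root $i$ to a
node of position $s\at i$, removing the prefix $s$ from its content. It then
crosses one wire, and descends from a node of position $t\at j$ to the root $j$,
adding the prefix $t$. That wire is an observable axiom, and the ends of the run
lie in its vault. Conversely, each pair in the vault of an observable axiom is
obtained from such a run. By invariance, this proves the forward implication, and
it proves the converse whenever some reduct has a run with ends $(\xi,\upsilon)$
and profile of the form $0^k1^l$.

Now take a run whose profile is not of this form, and hence contains the factor
$10$. There the token goes from one principal port to another, so it crosses an
active pair. Reduce this pair and apply replacement. At each crossing of the
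pair, the factor $10$ is deleted if the rule is an annihilation, and becomes $01$
if it is a commutation. The rest of the profile is unchanged. So the profile gets
shorter, or keeps its length and decreases lexicographically. After finitely many
such steps it has the form $0^k1^l$.
\end{proof}

\subsection{Contexts and tests}
Call $S\subseteq X$ \emph{stable} if it is closed under pushes and pops, that is,
if $w\in S\Leftrightarrow\alpha_aw\in S$ for all $w,\alpha,a$. For
$A\subseteq P^2$, let $A|_S$ be the set of pairs $(u\at i,v\at j)\in A$ with
$u,v\in S$.

\begin{cor}[Contextuality]\label{cor:Ctx}
If $S$ is stable and $\Ed\mu|_S=\Ed\nu|_S$, where $\mu,\nu$ have the same free
ports, then $\Ed{C[\mu]}|_S=\Ed{C[\nu]}|_S$ for every context $C$.
\end{cor}
\begin{proof}
If a run of $C[\mu]$ starts with content in $S$, its content stays in $S$. By
Proposition~\ref{prop:Exec}, each run of $\mu$ occurring in it can then be
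replaced by a run of $\nu$ with the same ends. This gives one inclusion, and the
other is symmetric.
\end{proof}

\begin{cor}[Windows]\label{cor:Window}
Let $U\subseteq P$ be a union of cylinders of depth $k$. There is a test
$\theta_U$ such that, for every net $\mu$ with $n$ free ports,
$\Ed{\theta_U[\mu]}$ is homeomorphic to $\Ed\mu\cap U^2$.
\end{cor}
\begin{proof}
Take $n$ copies of the complete binary tree with $k$ levels of $\delta$ cells
followed by $k$ levels of $\zeta$ cells. Their leaves correspond bijectively to
the cylinders $[s\at i]$ of depth $k$, where $i$ is the root and $s$ describes
the branch. Obtain $\theta_U$ by attaching an $\E$ cell to each leaf whose
cylinder is not contained in $U$. For a remaining leaf $\ell$, with cylinder
$[s\at i]$, put $h(w\at\ell)=sw\at i$. This is a homeomorphism from the space of
pillars of $\theta_U[\mu]$ onto $U$.

A token entering $\theta_U[\mu]$ at $\xi$ descends a tree and enters $\mu$ at
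$h(\xi)$. A token leaving $\mu$ at $\upsilon$ climbs a tree; it exits at
$h^{-1}(\upsilon)$ if $\upsilon\in U$, and is lost otherwise. By
Proposition~\ref{prop:Exec}, $h\times h$ maps $\Ed{\theta_U[\mu]}$ onto
$\Ed\mu\cap U^2$.
\end{proof}

\section{Full Abstraction}

\subsection{Generic stacks}
A set is \emph{meagre} if it is a countable union of nowhere dense sets. The
Baire category theorem says that, in a compact metrizable space, the complement
of a meagre set is dense.

\begin{lem}[Generic stacks]\label{lemma:Generic}
There is a stable set $G\subseteq X$ such that, for every net $\mu$,
\begin{enumerate}
\item $\ClEd\mu\,|_G=\Ed\mu|_G$;
\item $\Ed\mu|_G$ is dense in $\Ed\mu$.
\end{enumerate}
Consequently, $\ClEd\mu=\ClEd\nu$ iff $\Ed\mu|_G=\Ed\nu|_G$.
\end{lem}
\begin{proof}
Let $B$ be the set of those $u\in X$ such that $u\at i$ lies on the boundary of
$D_\mu$ for some net $\mu$ and some $i$. The boundary of an open set is nowhere
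dense, and there are countably many nets, so $B$ is meagre. Each of the four maps
$w\mapsto\alpha_aw$ is a homeomorphism of $X$ onto a clopen subset of $X$, so
images and preimages of meagre sets under these maps are meagre. Hence the set of
points reachable from $B$ by zero or more pushes and pops is meagre. It is also
stable. Its complement $G$ is therefore stable and dense.

For (1), let $(\xi,\upsilon)\in\ClEd\mu\,|_G$. Then $\xi$ lies in the closure of
$D_\mu$ but not on its boundary, so $\xi\in D_\mu$. By continuity,
$\upsilon=f_\mu(\xi)$. For (2), the pairs $(sw\at i,tw\at j)$ and
$(tw\at j,sw\at i)$ with $w\in G$ are dense in their vault, and $sw,tw\in G$ by
stability. Finally, (1) shows that $\ClEd\mu$ determines $\Ed\mu|_G$, and (2)
shows the converse.
\end{proof}
We fix such a set $G$, and call the pillar $u\at i$ \emph{generic} if $u\in G$.

\subsection{Characterizing the two equivalences}
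Given pillars $\xi$ and $\upsilon$, we write $U_k$ for the union of the cylinders
of depth $k$ containing one of them. These clopen sets decrease, and their
intersection is $\{\xi,\upsilon\}$.

\begin{lem}[Shrinking windows]\label{lemma:Shrink}
Suppose that $\Ed\nu\cap U_k^2$ is non-empty for all large $k$. If one of these
sets is compact, or if $\xi$ and $\upsilon$ are generic, then
$(\xi,\upsilon)\in\Ed\nu$.
\end{lem}
\begin{proof}
Choose $\fa_k\in\Ed\nu\cap U_k^2$. As $P^2$ is compact, a subsequence converges,
and its limit $\fa$ lies in $\{\xi,\upsilon\}^2$. We have $\fa\in\Ed\nu$: in the
first case because a tail of the sequence lies in a compact subset of $\Ed\nu$,
and in the second by Lemma~\ref{lemma:Generic}(1). Since $f_\nu$ has no fixpoint,
$\fa$ is $(\xi,\upsilon)$ or $(\upsilon,\xi)$, and $\Ed\nu$ is symmetric.
\end{proof}

\begin{thm}[Full abstraction for $\FinEq$]\label{th:Fin}
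Two nets $\mu,\nu$ with the same free ports satisfy $\mu\FinEq\nu$ iff
$\Ed\mu=\Ed\nu$.
\end{thm}
\begin{proof}
If $\Ed\mu=\Ed\nu$, then Corollary~\ref{cor:Ctx} with $S=X$ gives
$\Ed{C[\mu]}=\Ed{C[\nu]}$ for every $C$. Hence $\mu\FinEq\nu$ by
Lemma~\ref{lemma:Shape}(2).

Conversely, let $\mu\FinEq\nu$ and $(\xi,\upsilon)\in\Ed\mu$. Both pillars lie in
the open set $D_\mu$, so $U_k\subseteq D_\mu$ for all large $k$. For such $k$,
the graph of $f_\mu$ over the compact set $U_k$ is compact. So is its
intersection with $U_k^2$, which is $\Ed\mu\cap U_k^2$ and contains
$(\xi,\upsilon)$. By Corollary~\ref{cor:Window} and Lemma~\ref{lemma:Shape}(2),
$\theta_{U_k}[\mu]$ is finitarily observable. Then $\theta_{U_k}[\nu]$ is too,
which means that $\Ed\nu\cap U_k^2$ is non-empty and compact.
Lemma~\ref{lemma:Shrink} gives $(\xi,\upsilon)\in\Ed\nu$. Thus
$\Ed\mu\subseteq\Ed\nu$, and equality follows by symmetry.
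\end{proof}

\begin{thm}[Full abstraction for $\AxEq$]\label{th:Ax}
Two nets $\mu,\nu$ with the same free ports satisfy $\mu\AxEq\nu$ iff
$\ClEd\mu=\ClEd\nu$.
\end{thm}
\begin{proof}
If $\ClEd\mu=\ClEd\nu$, then Lemma~\ref{lemma:Generic} and
Corollary~\ref{cor:Ctx} with $S=G$ give $\ClEd{C[\mu]}=\ClEd{C[\nu]}$ for every
$C$. A set is empty iff its closure is, so $\mu\AxEq\nu$ by
Lemma~\ref{lemma:Shape}(2).

Conversely, let $\mu\AxEq\nu$ and $(\xi,\upsilon)\in\Ed\mu|_G$. For every $k$,
the set $\Ed\mu\cap U_k^2$ contains $(\xi,\upsilon)$, so $\theta_{U_k}[\mu]$ is
observable by Corollary~\ref{cor:Window}. Then $\theta_{U_k}[\nu]$ is too, which
means that $\Ed\nu\cap U_k^2$ is non-empty. Lemma~\ref{lemma:Shrink} gives
$(\xi,\upsilon)\in\Ed\nu$. By symmetry $\Ed\mu|_G=\Ed\nu|_G$, and
Lemma~\ref{lemma:Generic} concludes.
\end{proof}

\section{Concluding Remarks}

\subsection{Comparison with previous work}\label{sect:Comparison}
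Edifices first appeared in \cite{Mazza07b}, and the two theorems, in the form
proved here, are those of \cite[Sect.~4.3]{Mazza09}. Mazza and Ross
\cite{MazzaRoss} later studied full abstraction for another class of models, the
set-based ones. We know of no later proof of the two theorems on edifices, so we
compare ours with that of \cite{Mazza09}. It is simpler in three places.
\begin{description}
\item[Closures] In \cite[Sect.~4.2]{Mazza09}, contexts are shown to respect
equality of closures by an induction that approximates trace sequences within a
prescribed distance, followed by a diagonal argument. Here no run is
approximated. Lemma~\ref{lemma:Generic} turns equality of closures into exact
equality on a stable set, and Corollary~\ref{cor:Ctx} covers both semantics.
\item[Separation] In \cite{Mazza09}, the finitary theorem uses $\E$-reduction,
its confluence and its normal forms, the soundness of edifices for
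$\eta$-equivalence, and the internal separation theorem of \cite{Mazza07a}. The
other theorem needs a further separation lemma. All of this is replaced by
Corollary~\ref{cor:Window} and Lemma~\ref{lemma:Shrink}.
\item[Composition] In \cite{Mazza09}, the edifice of $C[\mu]$ is computed through
a rewriting system on monomials, a semiring of weights, and a trace operation on
edifices, whose associativity, uniformity and invariance have to be established
(Sects.~2.2, 3.1, 3.2 and the appendix). Here Proposition~\ref{prop:Exec}
suffices.
\end{description}
Those tools have other uses in \cite{Mazza09}; our claim is only that full
abstraction does not require them.

Several of our ingredients are inherited. Lemma~\ref{lemma:Shape} restates the
disjointness of vaults and the compactness criterion of \cite{Mazza09}. Tests
that leave two leaves free, and the lengthening of prefixes to get away from a
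closed edifice, also occur there. The token machine is Lafont's two-stack
semantics \cite{Lafont97}, which belongs to the geometry of interaction
\cite{Girard,GAL,DanosRegnier}. Proposition~\ref{prop:Exec} is the token version
of Mazza's description of $\Ax\mu$ by execution paths, and our profile plays the
part of his value of a path. Discarding an invariant meagre set is a standard
device in topological dynamics; see for instance \cite{SWW}. What we believe to
be new is the description of closed edifices by generic stacks, and the limit
argument that separates nets for both equivalences.

\subsection{Tests and infinite $\eta$-expansion}
Two further results of \cite{Mazza09} can be read off the proofs. Only the
contexts $\theta_U$ were used to separate nets, so both equivalences are
unchanged if contexts are restricted to tests. Also, equal edifices have equal
closures, so $\FinEq$ is included in $\AxEq$.

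Mazza's example showing that this inclusion is strict illustrates
Lemma~\ref{lemma:Generic}. It is an infinitely $\eta$-expanding wire $\iota$,
whose addresses are $\{(\q^m\p\otimes\Id)\at1,\,(\q^m\p\otimes\Id)\at2\}$ for
$m\geq0$. A token crosses $\iota$ as it would cross a wire, unless its first
stack is $\q\q\q\cdots$, in which case it never exits. These exceptional pillars
form the boundary of $D_\iota$, so none of them is generic, and $\iota$ is
axiom-equivalent to a wire.

\end{document}
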